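\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\bd}{\partial}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Chain-level intersection products and a converse to the small resolution theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
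\maketitle

\begin{abstract}
On a space with a small resolution, the intersection product lifts to a commutative algebra structure on the middle perversity sheaf. We prove a converse: a complex projective variety with rational singularities has a homologically small topological resolution, by a rational homology manifold, if and only if this sheaf is a commutative algebra. For normal Witt spaces with no local intersection cohomology in degree one, the only further condition is that certain characteristic classes lift to intersection homology.

Both results follow from a Sullivan--Barge theorem over a base, which determines when a self-dual sheaf of algebras on a polyhedron is the direct image of the cochains of a rational homology manifold.
\end{abstract}

\section{Introduction}

The aim of this paper is to decide when the intersection homology of a singular space is the ordinary homology of a resolution. The answer is given by the chain-level intersection product. Coefficients are rational unless otherwise indicated.

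\paragraph{Intersection products.}
Goresky and MacPherson \cite{GM1} intersect chains of perversities $\bar p$ and $\bar q$ to obtain a chain of perversity $\bar p+\bar q$. Friedman \cite{Fr} made this product a chain map compatible with restriction to open sets, and so a product of sheaves, and Friedman and McClure \cite{FM} compared it with the other known products. Taken over all perversities at once, it has commutative models \cite{CST,CC}.

Suppose $X$ is a Witt space \cite{Si}, for instance a complex variety. Let $\I$ be its middle perversity sheaf, indexed so that $\I=\Q$ on the regular part. Because perversities add, $\I$ is not closed under the product. However, if $\pi:M\to X$ is a small resolution, then $R\pi_*\Q\cong\I$ by the small resolution theorem \cite[Section 6.2]{GM2}. The cup product of $M$ then makes $\I$ a sheaf of commutative algebras. Any such multiplication on $\I$ lifts the intersection product, because a morphism from $\I\otimes\I$ to the top perversity sheaf is determined by its restriction to the regular part \cite[Section V.9]{Bo}.

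\paragraph{The converse.}
We show that such multiplications come from geometry. We call an oriented polyhedral rational homology manifold a \emph{$\Q$-manifold}. Let $\Sigma\subset X$ be the set of points near which $X$ is not a $\Q$-manifold. A \emph{resolution} is a continuous semialgebraic map $\pi:M\to X$, from a closed $\Q$-manifold, that is an orientation preserving homeomorphism over $X-\Sigma$. It is \emph{small} if $R\pi_*\Q\cong \I$.

Thus smallness is meant homologically, and we do not bound the dimensions of the fibers. One has to allow $\Q$-manifolds in a rational theory: the cone on $\R P^3$ has $\I=\Q$, but $\R P^3$ bounds no rationally acyclic manifold.

Besides the $L$-classes of $X$ \cite{GM1,Si}, we need the class $\theta(X)$ of degree $\dim X-4$ that records the rational homology cobordism classes of the $3$-dimensional links. It is defined in Section \ref{S: witt}.

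\begin{theorem}\label{T: witt}
Let $X$ be a compact oriented PL Witt space with $\mH^0(\I)=\Q$ and $\mH^1(\I)=0$. Then $X$ has a small resolution if and only if
\begin{enumerate}
\item $\I$ is quasi-isomorphic to a sheaf of commutative differential graded algebras, and
\item the $L$-classes of $X$ and $\theta(X)$ lift from homology to middle perversity intersection homology.
\end{enumerate}
In this case every algebra structure as in (1) is induced by a small resolution.
\end{theorem}

There is no restriction on the depth of the stratification or on the fundamental groups of the strata. For varieties the second condition always holds, so the product alone decides the question.

\begin{theorem}\label{T: variety}
Let $X$ be a normal complex projective variety with $\mH^1(\I)=0$, for example one with rational singularities. Then $X$ has a small resolution if and only if $\I$ is quasi-isomorphic to a sheaf of commutative differential graded algebras.
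\end{theorem}

\begin{corollary}\label{C: lci}
Every projective local complete intersection of complex dimension $e$ whose singular locus has dimension less than $e/3-1$ has a small resolution.
\end{corollary}

The singular varieties in the corollary are locally factorial, by a theorem of Grothendieck, so they have no projective small resolutions in the algebraic sense. Section \ref{S: examples} shows that each of the two conditions in Theorem \ref{T: witt} can fail while the other holds, and that the theorem is false without the hypothesis on $\mH^1$.

\paragraph{Realization over a base.}
Sullivan \cite[Theorem 13.2]{Su2} and Barge \cite{Ba} determined which simply connected commutative algebras with Poincar\'e duality come from closed manifolds. Our main result, Theorem \ref{T: main}, treats \emph{sheaves} of such algebras on a polyhedron. Such a sheaf comes from a map defined on a $\Q$-manifold exactly when it has cohomology classes satisfying the signature formula on every transverse slice of the base.

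The proof resolves one skeleton at a time. After the first stage the links to be filled are singular, and their singular sets may be too large for spheres to avoid. We therefore perform surgery along framed $\Q$-submanifolds in place of spheres. This can create homology in lower degrees, so we reverse the usual order and work \emph{downward} from the middle dimension.

\paragraph{Outline.}
Section \ref{S: Q} reviews $\Q$-manifolds and their characteristic classes. Section \ref{S: structures} sets up a bordism theory that keeps track of these classes, and Section \ref{S: surgery} uses it to prove a filling theorem. Section \ref{S: main} contains the realization theorem. Section \ref{S: small} deduces the results above and ends with examples and questions.

\paragraph{A note on earlier work.}
Resolution by successively filling links, and the class $\theta$, come from the work of Cohen \cite{Co} and Sullivan \cite{Su1} on resolving homology manifolds. Surgery and resolution for homology manifolds with coefficients were studied by Quinn \cite{Qu} and Anderson \cite{An}; we prove directly what we need. The closest geometric predecessor is Grinberg's study \cite{Gr} of optimal resolutions of isolated singularities by smooth manifolds. On the algebraic side, Braden and Proudfoot \cite{BP} found a ring structure, in the equivariant derived category, on the intersection sheaf of a unimodular hypertoric variety.

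\paragraph{A note on conventions.}
An \emph{algebra} is a commutative differential graded $\Q$-algebra, and $C^*(Y)$ is Sullivan's algebra of forms on $Y$. Sheaves of algebras are taken up to quasi-isomorphism, that is, as commutative algebras in the derived $\infty$-category of sheaves. A \emph{rational complex} is a simply connected simplicial complex, possibly infinite, whose reduced integral homology groups are $\Q$-vector spaces. Given a map $Y\to B$, the pair $(B,Y)$ is formed with the mapping cylinder.

\section{Rational homology manifolds}\label{S: Q}

\begin{definition}
A \emph{$\Q$-manifold} of dimension $q$ is an oriented polyhedron $W$, with a collared boundary that may be empty, in which the link of each interior point has the rational homology of $S^{q-1}$. A closed $\Q$-manifold with the homology of a sphere is a \emph{$\Q$-sphere}.
\end{definition}

These spaces satisfy Poincar\'e--Lefschetz duality, and $G$ is a $\Q$-manifold whenever $G\times\R^r$ is one. A $\Q$-sphere of dimension at most $2$ is a sphere, so the non-manifold points have codimension at least $4$. If $W^\circ$ is the PL manifold part of $\inte W$, duality therefore gives
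\begin{equation}\label{E: regular}
H_i(W,W^\circ)=0\quad\text{for } i\leq 3.
\end{equation}

A compact $\Q$-manifold of dimension divisible by $4$ has a \emph{Witt class}, namely that of the nondegenerate part of its rational intersection form. In other dimensions we declare the Witt class to be zero. It vanishes on the boundary of any rational Poincar\'e pair, and it is additive under gluing along boundary components (Novikov additivity). A rational Witt class of signature zero has finite order \cite[Chapter IV]{MH}.

Let $\Theta$ be the group of oriented rational homology $3$-spheres modulo boundaries of rationally acyclic PL $4$-manifolds. \emph{Throughout, $j$ denotes a positive multiple of $4$.} Put $A_4=\Q\oplus(\Theta\otimes\Q)$, and $A_j=\Q$ for $j\geq 8$. For a compact $j$-dimensional $\Q$-manifold $G$, define $c(G)\in A_j$ by
$$c(G)=\Big(\sign G,\ \sum_{v}[\lk v]\Big)\ \text{ if } j=4,\qquad c(G)=\sign G\ \text{ if } j\geq 8.$$
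The sum is over the interior vertices.

\begin{lemma}\label{L: c}
The invariant $c$ is additive under gluing along boundary components, and it vanishes on boundaries.
\end{lemma}
\begin{proof}
Only the vanishing of the sum of links needs comment. The singular set of a $5$-dimensional $\Q$-manifold is a graph. At an interior vertex the link is a $4$-dimensional $\Q$-sphere. Deleting a neighborhood of a tree through the singular points of this $\Q$-sphere leaves a rationally acyclic manifold. So the links of the edges at the vertex sum to zero in $\Theta$. Now add over all interior vertices.
\end{proof}

A \emph{$k$-slice} of $W$ is a closed $k$-dimensional $\Q$-manifold $G$ with an orientation preserving open PL embedding $G\times\R^r\subset \inte W\times\R^N$, taken up to stabilization in $N$. Bordisms of slices lie in $\inte W\times \R^N\times I$, and $S_k(W)$ denotes the bordism group.

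A simplicial map is a product over each open simplex. Hence the Pontryagin--Thom construction identifies $S_k(W)$ with the compactly supported stable cohomotopy of $\inte W$ in degree $q-k$. By Serre's finiteness theorem \cite{Se},
$$S_k(W)\otimes \Q\cong H^{q-k}_c(\inte W)\cong H_k(W).$$
By Lemma \ref{L: c} there is thus a unique class $c_j(W)\in H^j(W;A_j)$ such that
\begin{equation}\label{E: class}
\langle c_j(W),[G]\rangle=c(G)
\end{equation}
for all $j$-slices $G$. Its signature component is Thom's $L$-class \cite{Th}.

\begin{lemma}\label{L: semialg}
Let $W$ be the complement of a subcomplex in a finite complex. Then \eqref{E: class} also holds when $G$ is a generic fiber, of dimension $j$, of a compactly supported semialgebraic map $W\times\R^N\to S^r$.
\end{lemma}
\begin{proof}
Join the map to a PL map by a compactly supported semialgebraic homotopy that is stationary near its ends. Near a generic value the homotopy is a product \cite{Ha}. By the existence and uniqueness of semialgebraic triangulations \cite{SY}, its fiber is a $\Q$-manifold bordism from $G$ to a homologous slice. Apply Lemma \ref{L: c}.
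\end{proof}

\begin{example}\label{X: thom}
Let $i\geq 2$ and let $a$ be a nonzero integer. Consider the bundle over $S^{2i}$ classified by $2a$ times the tangent bundle in $\pi_{2i-1}SO(2i)$. Its Euler number is $4a$, so its sphere bundle is a $\Q$-sphere. Its Thom space $T_a$ is therefore a closed $4i$-dimensional $\Q$-manifold with intersection form $\langle 4a\rangle\cong\langle a\rangle$. The bundle is stably trivial, so the zero section is a slice. It spans the homology in degrees strictly between $0$ and $4i$. Hence $c_j(T_a)=0$ for all $j\neq 4i$.
\end{example}

\section{Structures and bordism}\label{S: structures}

In this section and the next we fix an integer $m\geq 6$, a simplicial complex $B$, and cocycles $\omega_j:C_j(B)\to A_j$ for $j<m$. Here $C_*(B)$ is the complex of compact PL chains \cite{Fr}.

A compact $j$-dimensional $\Q$-manifold $G$ has a fundamental PL chain, which any PL map $G\to B$ pushes forward. So we can define
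$$\delta(G)=c(G)-\omega_j(G)\in A_j.$$
This is again additive under gluing. We want to record that $c_j(W)$ comes from $B$, and also how it does so. The following device is modeled on differential characters \cite{ChS}.

\begin{definition}
Let $f:W\to B$ be a PL map from a $\Q$-manifold. A \emph{structure in degree $j$} is an $A_j$-valued function $t$ on the $(j-1)$-slices of $W$, additive on disjoint unions, such that
$$t(F_1)-t(F_0)=\delta(G)$$
for each bordism of slices $G$ from $F_0$ to $F_1$. We call $W$ \emph{structured} when it is given $f$ and a structure in every degree $j<m$.
\end{definition}

Call $V\subset W$ \emph{framed} if $V\times\R^r$ is given as an open subset of $\inte W$ for some $r\geq0$, or if $V$ is open in $\bd W$. Slices of $V$ are then slices of $W$, so structures restrict to $V$.

\begin{lemma}\label{L: structures}
Fix a degree $j<m$.
\begin{enumerate}
\item A structure exists if and only if $c_j(W)=f^*[\omega_j]$. The structures then form a torsor under $H^{j-1}(W;A_j)$.
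\item If $V\subset W$ is framed and $H_j(W,V)=0$, then every structure on $V$ extends to $W$. The extension is unique if also $H_{j-1}(W,V)=0$.
\item If $W$ is compact and connected of dimension $j$, then a structure $t$ on $\bd W$ extends if and only if $t(\bd W)=\delta(W)$.
\item Structures on open sets $W_1,W_2$ that agree on $W_1\cap W_2$ extend to $W_1\cup W_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The stated equality says that $\delta$ vanishes on $j$-slices. These are the bordisms from $\emptyset$ to $\emptyset$, so the equality is necessary. Conversely, form the abelian group $E$ of pairs $(F,a)$, with $F$ a $(j-1)$-slice and $a\in A_j$, modulo the relations $(F_0,a)\sim(F_1,a-\delta(G))$. Addition is by disjoint union after translating in $\R^N$; the trace of a translation has $\delta=0$. If $\delta$ vanishes on $j$-slices, we obtain an exact sequence
$$0\to A_j\to E\to S_{j-1}(W)\to 0.$$
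Structures correspond to retractions $(F,a)\mapsto t(F)+a$. These exist because $A_j$ is divisible, and they form a torsor under $\mathrm{Hom}(S_{j-1}(W),A_j)=H^{j-1}(W;A_j)$.

(2) Restriction to $V$ is injective on $H^j$, so $W$ has a structure by (1). It is surjective on $H^{j-1}$, so this structure can be corrected to have the given restriction. Uniqueness also follows from (1).

(3) By (1) we may assume $\bd W\neq\emptyset$. Then $H^j(W;A_j)=0$, so $W$ has a structure $t'$. Pushed into $\inte W\times I$, the space $W$ is a bordism from $\emptyset$ to $\bd W$. So every such $t'$ has $t'(\bd W)=\delta(W)$. The class $t-t'\in H^{j-1}(\bd W;A_j)$ extends over $W$ exactly when it vanishes on $[\bd W]$.

(4) Call the structures $t_1,t_2$. Cut a $j$-slice $G$ of $W_1\cup W_2$ along a generic level of a suitable PL function. This gives $G=G_1\cup_F G_2$, with $G_i$ a bordism over $W_i$ and $F$ a slice of $W_1\cap W_2$. Then $\delta(G)=t_1(F)-t_2(F)=0$, so the union has a structure $t$ by (1). By Mayer--Vietoris, the classes $t_i-t$ are restrictions of a single class, which we add to $t$.
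\end{proof}

By (2), structures on $W$ and on $W\times D^r$ correspond bijectively, and structures are carried along homotopies of $f$. Also by (2), a structure extends over the trace of an ordinary surgery on a sphere of dimension at most $2$ in $W^\circ$, provided $f$ extends. In particular, if $B$ is connected we can form connected sums. By (4), structured $\Q$-manifolds can be glued along collared pieces of their boundaries.

For subcomplexes $Y'\subset Y\subset B$, let $\Omega_k(Y,Y')$ be the bordism group of compact structured $k$-dimensional $\Q$-manifolds $(W,\bd W)\to(Y,Y')$. Put $R_k=\Omega_k(\pt)$. Then $R_0=\Z$, and $R_k$ does not depend on $B$ or on the $\omega_j$.

\begin{lemma}\label{L: hurewicz}
Suppose that $B$ is a rational complex, that $k>0$, and that $R_i$ is a torsion group for $0<i\leq k-2$. Then taking fundamental classes gives an isomorphism $\Omega_k(B,\pt)\to H_k(B,\pt)$.

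If $R_k$ is also torsion, then every closed structured $k$-dimensional $F$ with $f_*[F]=0$ has a positive multiple that bounds.
\end{lemma}
\begin{proof}
We have just seen that structures allow homotopies, products with disks, gluing, and restriction to transverse preimages. The usual arguments for bordism therefore give the exact sequences of pairs and triples. Transversality to the barycenters of the $p$-simplices identifies $\Omega_k(B^p,B^{p-1})$ with the simplicial $p$-chains with coefficients in $R_{k-p}$. As $B$ is simply connected, the skeletal filtration gives a spectral sequence
$$E^2_{p,i}=H_p(B,\pt;R_i)\Longrightarrow \Omega_{p+i}(B,\pt).$$

The groups $H_p(B,\pt;\Z)$ are $\Q$-vector spaces, and they vanish for $p\leq 1$. So $E^2_{p,i}=0$ if $p\leq 1$ or if $R_i$ is torsion. In total degrees at most $k$ only the row $i=0$ remains, which proves the first claim. The second follows from the exact sequence $R_k\to\Omega_k(B)\to\Omega_k(B,\pt)$.
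\end{proof}

\section{Surgery from the middle dimension downward}\label{S: surgery}

From now on $B$ is a rational complex, possibly a point.

\subsection{Killing the kernel}

Let $W$ be a compact structured $\Q$-manifold of dimension $q$, with $5\leq q\leq m$. Suppose that the image of $[W]$ makes $(B,\bd W)$ a rational Poincar\'e pair. For any space $Y$ over $B$ write $K_i(Y)=H_{i+1}(B,Y)$. As for any map of degree one \cite[Lemma 2.2]{Wa}, $H_i(W)\to H_i(B)$ is onto with kernel $K_i(W)$, and the intersection pairing
$$K_i(W)\otimes K_{q-i}(W)\to\Q$$
is perfect.

Let $2\leq k\leq q/2$, and let $F\times D^{q-k}\subset\inte W$, where $F$ is a closed $k$-dimensional $\Q$-manifold. Suppose that $F$, with its induced structure, bounds a compact structured $V$. After a homotopy making $f$ constant along $D^{q-k}$, we can form
$$T=(W\times I)\cup_{F\times D^{q-k}\times 1}(V\times D^{q-k}).$$
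This is a structured bordism, rel boundary, from $W$ to
$$W'=(W-F\times\inte D^{q-k})\cup (V\times S^{q-k-1}).$$

\begin{lemma}\label{L: step}
Suppose that $W$ and $V$ are connected, that $H_1(V)=0$, and that $[F]$ is a nonzero element of $K_k(W)$. Then $W'$ is connected, and
$$\dim K_i(W')\leq\dim K_i(W)\quad\text{for } k\leq i\leq q-k,$$
with strict inequality for $i=k$.
\end{lemma}
\begin{proof}
We have $H_i(T,W)=H_i(V,F)\cong H^{k+1-i}(V)$. This vanishes for $i=k$ and for $i>k+1$. For $i=k+1$ it is $\Q$, and it maps injectively onto the line spanned by $[F]$ in $K_k(W)$. By the sequence of the triple $(B,T,W)$, the map $K_i(W)\to K_i(T)$ is onto for $i\geq k$, and it kills $[F]$.

On the other side, $H_i(T,W')\cong H_{i-q+k}(V)$. This vanishes for $i<q-k$ and for $i=q-k+1$, and it is $\Q$ for $i=q-k$. The composite
$$K_{q-k}(W)\to K_{q-k}(T)\to H_{q-k}(T,W')=\Q$$
is, up to sign, the intersection number with $F$. It is onto because the pairing is perfect. By the sequence of the triple $(B,T,W')$, the map $K_i(W')\to K_i(T)$ is injective for all $i\leq q-k$. This proves the inequalities. It also gives $K_0(W')=0$.
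\end{proof}

\begin{proposition}\label{P: surgery}
Suppose that $R_i$ is torsion for $0<i\leq q/2$. If $4\mid q$, suppose also that the form on $K_{q/2}(W)$ has zero Witt class. Then $W$ is structured bordant, rel boundary, to some $W'$ for which $W'\to B$ is a homology isomorphism.
\end{proposition}
\begin{proof}
The Witt class of $K_{q/2}(W)$ is that of $W$ minus that of $(B,\bd W)$. It is therefore unchanged by bordism rel boundary. We begin by making $W$ connected.

\emph{Degrees at least $3$.} Suppose $k$ is the largest integer with $3\leq k\leq q/2$ and $K_k(W)\neq 0$. Choose a nonzero $x\in K_k(W)$. If $2k=q$, choose it with $x\cdot x=0$; this is possible because the form is skew or has zero Witt class. The dual class $y\in H^{q-k}(W,\bd W)$ then has $y^2=0$ in all cases.

On a finite complex, a rational cohomology class of positive degree and square zero has a nonzero multiple that is pulled back from a sphere \cite[Chapter V]{Se}. A generic fiber of the resulting PL map $(W,\bd W)\to (S^{q-k},\pt)$ gives $F\times D^{q-k}\subset \inte W$, with $[F]$ a nonzero multiple of $x$.

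Now $f_*[F]=0$. By Lemma \ref{L: hurewicz}, after replacing $F$ by several parallel copies, we have $F=\bd V$ with $V$ structured. Since $B$ is simply connected and $\dim V\geq 4$, surgeries on $0$-spheres and circles in $V^\circ$ make $V^\circ$ connected and simply connected. Then $H_1(V)=0$ by \eqref{E: regular}. Lemma \ref{L: step} lowers $\dim K_k$ and keeps $K_i=0$ for $k<i\leq q/2$. Repeating this kills $K_k$, then $K_{k-1}$, and so on. By duality we reach
\begin{equation}\label{E: middle}
K_i(W)=0\quad\text{for } 3\leq i\leq q-3.
\end{equation}

\emph{Degree $1$.} Kill the finitely generated group $\pi_1(W^\circ)$ by surgeries on circles. The trace is obtained from one end by attaching $2$-cells and from the other by attaching $(q-1)$-cells, so \eqref{E: middle} persists. Now $K_1(W)=0$ by \eqref{E: regular}.

\emph{Degree $2$.} By \eqref{E: regular} and the Hurewicz theorem, a nonzero $x\in K_2(W)$ has a nonzero multiple represented by a $2$-sphere in $W^\circ$. Since $q\geq5$, we can take the sphere embedded, and after doubling its class it has a product neighborhood. It is null-homotopic in $B$, because $\pi_2(B)=H_2(B;\Q)$. Apply Lemma \ref{L: step} with $V=D^3$. This lowers $\dim K_2$, preserves \eqref{E: middle}, and keeps $W^\circ$ simply connected. After finitely many steps $K_i=0$ for $i\leq q/2$, and hence for all $i$.
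\end{proof}

\subsection{The coefficient groups}

\begin{proposition}\label{P: coefficients}
Let $0<q<m$.
\begin{enumerate}
\item Suppose $q\geq5$, and let $F$ be a closed structured $q$-dimensional $\Q$-manifold over a point, with zero Witt class. Then $F$ bounds a compact $\Q$-manifold to which its structures in all degrees $j\neq q+1$ extend.
\item The group $R_q$ is torsion.
\end{enumerate}
\end{proposition}
\begin{proof}
We argue by induction on $q$.

(1) We may assume $F\neq\emptyset$. Remove an open ball from $F^\circ$, apply Proposition \ref{P: surgery} to the Poincar\'e pair $(\pt,S^{q-1})$, and put the ball back. This gives a structured bordism from $F$ to a $\Q$-sphere $S$. Attach the closed cone on $S$. The structures in degrees $j\neq q+1$ extend over it by Lemma \ref{L: structures}(2).

(2) Let $F$ represent an element of $R_q$. If $4\mid q$, then $c(F)=0$ by Lemma \ref{L: structures}(1). We first show that, after replacing $F$ by a multiple, $F=\bd V$ for a connected $V$ to which the structures in degrees $j\neq q+1$ extend.

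For $q\leq 3$, $F$ is an oriented manifold and so bounds a connected one, and Lemma \ref{L: structures}(2) applies. For $q\geq 5$, a multiple of $F$ has zero Witt class, so we can use (1) and take connected sums.

For $q=4$, pass to a multiple whose links sum to zero in $\Theta$, and make it connected by a bordism. A tree through the singular points has a regular neighborhood $N$ whose boundary bounds a rationally acyclic manifold $N'$. Attaching the cone on $N\cup_\bd N'$ along $N$ gives a bordism to a PL manifold. That manifold has signature zero, so it bounds. Thus $F=\bd V$, and by surgery we can make $V$ connected with $H_1(V)=0$. Then $H_4(V,F)\cong H^1(V)=0$, so all the structures extend.

It remains to treat the degree $j=q+1$, when this is a multiple of $4$ less than $m$. By Lemma \ref{L: structures}(3) the obstruction is $c(V)-t(F)\in A_{q+1}$. Consider closed $(q+1)$-dimensional $\Q$-manifolds $Z$ with structures in all the other degrees. Their invariants $c(Z)$ form a subgroup that spans $A_{q+1}$ over $\Q$. For $q+1\geq 8$ this follows from Example \ref{X: thom}. For $q+1=4$, use $\mathbb{C}P^2$ together with the union of the cone on a rational homology sphere and a manifold bounded by that sphere. The obstruction therefore vanishes for the connected sum of some number of copies of $V$ with a suitable $Z$.
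\end{proof}

\subsection{The filling theorem}

\begin{theorem}\label{T: filling}
Let $m\geq6$, let $B$ be a rational complex, and let $L\to B$ be a closed structured $\Q$-manifold of dimension $m-1$, possibly empty. Suppose $(B,L)$ is a rational Poincar\'e pair with fundamental class $\mu\in H_m(B,L)$ and $\bd\mu=[L]$. Then $L$ bounds a compact structured $W$ such that $[W]$ maps to $\mu$ and $W\to B$ is a homology isomorphism.
\end{theorem}
\begin{proof}
By Proposition \ref{P: coefficients}(2), Lemma \ref{L: hurewicz} gives isomorphisms in degrees $m-1$ and $m$. Since $[L]$ maps to zero in $H_{m-1}(B)$, there is a structured bordism $W_0$ from $L$ to some $L'$ lying over the base point. The class of $W_0$ in $H_m(B,L\sqcup\pt)=H_m(B,L)$ differs from $\mu$ by an element of $H_m(B)$. Adding a representative of an element of $\Omega_m(B,\pt)$, we may assume that it equals $\mu$.

The Witt class of $L'$ equals that of $L$, which is zero because $L$ bounds a Poincar\'e pair. So Proposition \ref{P: coefficients}(1) lets us cap off $L'$; recall that no structure is required in degree $m$. We obtain a structured $W$ with $\bd W=L$ that represents $\mu$.

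If $4\mid m$, diagonalize the form on $K_{m/2}(W)$ and cancel its Witt class by connected sums with the spaces $T_a$ of Example \ref{X: thom}, placed over the base point. Now apply Proposition \ref{P: surgery}.
\end{proof}

\section{Realization of Poincar\'e sheaves}\label{S: main}

Let $X$ be a compact polyhedron. Let $\Sigma\subset X$ be a closed subpolyhedron of dimension at most $n-6$ such that $X-\Sigma$ is an $n$-dimensional $\Q$-manifold without boundary. We allow $\Sigma=X$. Resolutions of $(X,\Sigma)$ are defined as in the introduction, with $\dim M=n$.

\subsection{Statement of the theorem}

\begin{definition}\label{D: poincare}
An $n$-dimensional \emph{Poincar\'e sheaf} on $(X,\Sigma)$ is a sheaf of algebras $\A$, constructible for some triangulation, with a trace $\int:H^n(X;\A)\to\Q$, such that
\begin{enumerate}
\item the cohomology sheaves of the cone of the unit $\Q\to\A$ are supported on $\Sigma$ and lie in degrees at least $2$,
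\item on $H^n_c(X-\Sigma)$ the trace is given by the orientation, and
\item the product and the trace induce an isomorphism $\A\to R\mathcal{H}om(\A,\D_X[-n])$, where $\D_X$ is the dualizing complex.
\end{enumerate}
\end{definition}

Let $g:X\times\R^N\to S^{r}$ be a compactly supported PL map, with $r=n+N-j>0$. It determines a class $[g]\in H^r_c(X\times \R^N)=H^{n-j}(X)$. A generic fiber $Y$ has a neighborhood $Y\times\R^r$ on which $\A$ is pulled back from $Y$. So $H^*(Y;\A)$ is a Poincar\'e duality algebra of dimension $j$.

For $j\geq8$, let $c(Y;\A)$ be the signature of this algebra. For $j=4$ the fiber $Y$ misses $\Sigma\times\R^N$ for dimension reasons, and we put $c(Y;\A)=c(Y)$. We say that classes $\ell_j\in H^j(X;\A)\otimes A_j$ \emph{satisfy the signature formula} if
\begin{equation}\label{E: signature}
\int \ell_j\cdot[g]=c(Y;\A)\quad\text{for all $j$ and $g$ and generic $Y$.}
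\end{equation}

\begin{theorem}\label{T: main}
Let $\A$ be an $n$-dimensional Poincar\'e sheaf on $(X,\Sigma)$, and let $\ell_j\in H^j(X;\A)\otimes A_j$ for $j=4,8,\dots$. The following are equivalent.
\begin{enumerate}
\item There are a resolution $\pi:M\to X$ and an equivalence of sheaves of algebras $\A\simeq R\pi_*\Q$ that carries the trace to $[M]$ and each $\ell_j$ to $c_j(M)$.
\item The classes $\ell_j$ satisfy the signature formula.
\end{enumerate}
\end{theorem}

When $X$ is a point this is the Sullivan--Barge theorem for $\Q$-manifolds. The implication $(1)\Rightarrow(2)$ is the case $U=X$ of the next lemma.

\begin{lemma}\label{L: necessary}
Let $U\subset X$ be the complement of a closed subpolyhedron of $\Sigma$. Let $M$ be an $n$-dimensional $\Q$-manifold as in Lemma \ref{L: semialg}, and let $\pi:M\to U$ be a proper semialgebraic map that is a homeomorphism over $X-\Sigma$. Suppose that $\A|_U\simeq R\pi_*\Q$ as algebras, compatibly with the traces on $H^n_c$. If $g$ is supported in $U\times\R^N$, then $\int c_j(M)\cdot[g]=c(Y;\A)$.
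\end{lemma}
\begin{proof}
The preimage $G$ of $Y$ is a generic fiber of $g\circ(\pi\times 1)$. So the left side equals $c(G)$ by Lemma \ref{L: semialg}. Proper base change gives $H^*(G)\cong H^*(Y;\A)$ as algebras with trace. If $j=4$, then $G\to Y$ is a semialgebraic homeomorphism. In either case $c(G)=c(Y;\A)$.
\end{proof}

\subsection{Construction of the resolution}

We use the standard gluing of sheaves \cite[Appendix A.8]{Lu}. Let $i$ and $u$ be the inclusions of a closed set and of its open complement. A sheaf of algebras $\A$ is the homotopy pullback of
\begin{equation}\label{E: glue}
Ru_*u^*\A\longrightarrow i_*i^*Ru_*u^*\A\longleftarrow i_*i^*\A.
\end{equation}
It is thus specified by $u^*\A$, by $i^*\A$, and by the \emph{gluing map} $i^*\A\to i^*Ru_*u^*\A$. Suppose the closed set is a disjoint union of open simplices along which these last two sheaves are locally constant. Then the gluing map amounts to one map of algebras for each simplex.

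\begin{proof}[Proof of Theorem \ref{T: main}, $(2)\Rightarrow(1)$]
Triangulate $X$ so that $\A$ is constructible and $\Sigma$ is a full subcomplex. Let $\Sigma^d$ be the $d$-skeleton of $\Sigma$, and let $U_d=X-\Sigma^d$. By descending induction on $d$, we construct a finite simplicial complex $X_d$ and a semialgebraic map $\pi_d:X_d\to X$ with the following properties.
\begin{enumerate}
\item[(a)] $X_d$ contains $\Sigma^d$ as a full subcomplex, and $M_d=X_d-\Sigma^d$ is an $n$-dimensional $\Q$-manifold without boundary.
\item[(b)] $\pi_d$ is the identity on $\Sigma^d=\pi_d^{-1}(\Sigma^d)$ and is a homeomorphism over $X-\Sigma$.
\item[(c)] Over $U_d$ there is an equivalence of algebras $\A\simeq R\pi_{d*}\Q$ that is compatible with the traces on $H^n_c$.
\item[(d)] This equivalence carries $\ell_j|_{U_d}$ to $c_j(M_d)$ for every $j$.
\end{enumerate}
For $d=n-6$ take $X_d=X$. Here (d) is the signature formula for maps supported over $X-\Sigma$. The case $d=-1$ is the theorem. So assume that $X_d$ has been constructed for some $d\geq0$, and put $m=n-d\geq 6$. Below, $\sigma$ runs over the $d$-simplices of $\Sigma$.

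\medskip
\emph{Step 1: local Poincar\'e pairs.}
Let $L_\sigma$ be the link of $\sigma$ in $X_d$. It misses $\Sigma^d$ by fullness, and it is a closed $\Q$-manifold of dimension $m-1$. By (b), (c), and proper base change, the gluing map of $\A|_{U_{d-1}}$ along $\inte\sigma$ is a map of algebras
$$\A_x\to C^*(L_\sigma),$$
where $x$ is the barycenter of $\sigma$. The stalk $\A_x$ has finite-dimensional cohomology, with $H^0=\Q$ and no other cohomology in degrees less than $2$. By Sullivan's realization theorem \cite{Su2}, \cite[Section 17]{FHT}, the gluing map is equivalent to the map induced by some $f_\sigma:L_\sigma\to B_\sigma$, where $B_\sigma$ is a rational complex.

As a module over $\A_x$, the costalk of $\A$ at $x$ is $C^*(B_\sigma,L_\sigma)[-d]$. So the trace defines a class $\mu_\sigma\in H_m(B_\sigma,L_\sigma)$, and $\bd\mu_\sigma=[L_\sigma]$ by (c). By Definition \ref{D: poincare}(3), the pairing between stalk and costalk is perfect. Hence $(B_\sigma,L_\sigma)$ is a Poincar\'e pair with fundamental class $\mu_\sigma$.

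\medskip
\emph{Step 2: structures on the links.}
The star of $\sigma$ is the join $\bd\sigma*(xL_\sigma)$, where $xL_\sigma$ is the closed cone with apex $x$. Choose a smaller concentric cone $xL'_\sigma$, and put
$$E_\sigma=(\bd\sigma*xL'_\sigma)-\sigma\ \cong\ \R^d\times L_\sigma\times(0,1].$$
The $E_\sigma$ are disjoint closed subsets of $M_d$ with bicollared frontiers $\R^d\times L_\sigma$.

Let $P$ be a simplicial model, containing the $B_\sigma$ as subcomplexes, of the homotopy pushout of
$$M_d\longleftarrow\coprod_\sigma L_\sigma\longrightarrow\coprod_\sigma B_\sigma.$$
Represent the natural map $M_d\to P$ by a PL map $h$ that, near $E_\sigma$, is the projection to $L_\sigma$ followed by $f_\sigma$. Taking sections of \eqref{E: glue} gives
\begin{equation}\label{E: P}
R\Gamma(U_{d-1};\A)\simeq C^*(M_d)\times^{h}_{\prod C^*(L_\sigma)}\prod C^*(B_\sigma)\simeq C^*(P).
\end{equation}
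For each $j<m$ choose a cocycle $\omega_j$ on $P$ that represents $\ell_j$. By (d), $h^*[\omega_j]=c_j(M_d)$. Lemma \ref{L: structures}(1) then makes $M_d$ structured over $P$. By restriction, each $L_\sigma\cong L'_\sigma$ is structured over $B_\sigma$.

\medskip
\emph{Step 3: filling the links.}
Theorem \ref{T: filling} provides structured fillings $W_\sigma\to B_\sigma$ that represent $\mu_\sigma$ and are homology isomorphisms. Let $W^+_\sigma$ be obtained from $xL_\sigma$ by replacing $xL'_\sigma$ with $W_\sigma$. Using the collar, triangulate $W_\sigma^+$ so that its boundary $L_\sigma$ is full and not subdivided.

Define $X_{d-1}$ by replacing each star $\bd\sigma*xL_\sigma$ with $\bd\sigma*W_\sigma^+$. Then $M_{d-1}$ is obtained from $M_d$ by replacing each $E_\sigma$ with $\R^d\times W_\sigma$, and (a) holds for $d-1$.

Let $W_\sigma^+\to xL_\sigma$ be the semialgebraic map that collapses $W_\sigma$ to $x$ and stretches the remaining collar radially. Joining these maps with the identity maps of the $\bd\sigma$ gives a map $X_{d-1}\to X_d$. Its composite with $\pi_d$ is $\pi_{d-1}$, and (b) holds.

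The gluing map of $R\pi_{d-1*}\Q$ along $\inte\sigma$ is the restriction $C^*(W_\sigma)\to C^*(L_\sigma)$. Since $W_\sigma\to B_\sigma$ extends $f_\sigma$ and is a homology isomorphism, it identifies this gluing map with that of $\A$. Thus the equivalence in (c) extends over $U_{d-1}$.

The group $H^n_c(M_{d-1})$ is spanned by the images of $H^n_c(M_d)$ and of the groups $H^d_c(\R^d)\otimes H^m(W_\sigma,L_\sigma)$. The two traces agree on the first by induction, and on the others because $[W_\sigma]$ maps to $\mu_\sigma$. This proves (c).

\medskip
\emph{Step 4: the classes in degrees $j<m$.}
The map $h$ and the maps $W_\sigma\to B_\sigma$ combine to give $h':M_{d-1}\to P$. By Lemma \ref{L: structures}(2) and (4), the structures combine as well. Hence $c_j(M_{d-1})=h'^*[\omega_j]$.

On the pullback in \eqref{E: P}, the map $h'^*$ is given by the identity of $C^*(M_d)$ and by the maps $C^*(B_\sigma)\to C^*(W_\sigma)$. These are also the maps that define the equivalence of Step 3. This proves (d) for $j<m$.

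\medskip
\emph{Step 5: the classes in degrees $j\geq m$.}
Let $\mathcal C$ be the cone of $\Q\to\A$. On $U_{d-1}$, its cohomology sheaves lie in degrees at least $2$ and are supported on open simplices of dimension at least $d$, along which they are constant. Hence $H^i_c(U_{d-1};\mathcal C)=0$ for $i\leq d+1$. As $n-j\leq d$, the map
$$H^{n-j}_c(U_{d-1};\Q)\to H^{n-j}_c(U_{d-1};\A)\cong H^{n-j}_c(M_{d-1})$$
is onto. Its source is spanned by the classes $[g]$ with $g$ supported over $U_{d-1}$. By Lemma \ref{L: necessary} and \eqref{E: signature}, the class $c_j(M_{d-1})-\ell_j$ pairs to zero with all of these. It therefore vanishes, by Poincar\'e duality on $M_{d-1}$. This completes the induction.
\end{proof}

\section{Small resolutions}\label{S: small}

\subsection{Witt spaces}\label{S: witt}

Let $X$ be a compact oriented PL Witt space of dimension $n$, and let $L$ be the link of a simplex of codimension $m$. The Witt condition says that $IH^{(m-1)/2}(L)=0$ when $m>1$ is odd. The stalk cohomology of $\I$ along the simplex is $IH^i(L)$ for $i<m/2$, and it is zero for $i\geq m/2$, provided $m\geq 2$.

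Suppose that $\mH^0(\I)=\Q$ and $\mH^1(\I)=0$. For $2\leq m\leq 5$ we see by induction that $L$ is a connected $\Q$-manifold with $H^i(L)=0$ for $0<i\leq (m-1)/2$. So $L$ is a $\Q$-sphere. The set $\Sigma$ of the introduction therefore has dimension at most $n-6$. By the proof of Lemma \ref{L: c}, the sum $\sum[\lk\sigma]\,\sigma$ over the $(n-4)$-simplices is a cycle. We define $\theta(X)\in H_{n-4}(X;\Theta\otimes\Q)$ to be its class.

\begin{proof}[Proof of Theorem \ref{T: witt}]
A small resolution makes $\I$ an algebra. So assume that an algebra structure is given, scaled so that its unit is the standard map $\Q\to\I$. Give $\I$ its standard trace.

A morphism $\I\otimes\I\to\D_X[-n]$ is determined by its restriction to the regular part \cite[Section V.9]{Bo}. Hence the product followed by the trace is the Goresky--MacPherson pairing, which is perfect on a Witt space. So $\I$ is a Poincar\'e sheaf on $(X,\Sigma)$.

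A generic fiber $Y$ of a map $g$ is a Witt space, and $H^*(Y;\I)=IH^*(Y)$. The $L$-class in $H_{n-j}(X)$ is defined by requiring that it evaluate on $[g]$ to the signature of $Y$ \cite{GM1,Si}. When $j=4$, the class $\theta(X)$ evaluates on $[g]$ to the sum of the links of $Y$. On the other hand, $\int\ell_j\cdot[g]$ is the evaluation of $[g]$ on the image of $\ell_j$ under $IH^j(X)\to H_{n-j}(X)$. So the signature formula says exactly that the $\ell_j$ lift the $L$-classes and $\theta(X)$. The result now follows from Theorem \ref{T: main}.
\end{proof}

\subsection{Complex varieties}

\begin{proof}[Proof of Theorem \ref{T: variety}]
We verify condition (2) of Theorem \ref{T: witt}. Let $H'\subset H_*(X)$ be the image of intersection homology. If $\rho:Z\to X$ is a morphism from a smooth projective variety, then $\rho^*$ factors through $H^*(X)\to IH^*(X)$ \cite{BBFGK,We}. Dually, $\rho_*H_*(Z)\subset H'$. In particular $H'$ contains the class of every subvariety.

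The cycle $\theta(X)$ is supported on the singular locus, which has real dimension at most $n-4$. So it is a combination of classes of components of that locus, and it lifts.

For the $L$-classes we use the theory of Cappell and Shaneson \cite{CS}. Self-dual constructible complexes have homology $L$-classes. These are additive, are invariant under cobordism, commute with proper direct image, and for $\I$ give the $L$-classes of $X$. We claim that they lie in $H'$ for every self-dual perverse sheaf on $X$ underlying a polarizable Hodge module.

We argue by induction on the dimension of the support. The decomposition by strict supports is orthogonal, so it suffices to treat a sheaf $IC_Z(\mathcal L)$ with $Z$ irreducible. Let $\rho:\tilde Z\to Z$ be a projective desingularization. The complex $R\rho_*IC_{\tilde Z}(\mathcal L)$ has its $L$-classes in $\rho_*H_*(\tilde Z)\subset H'$, and it is cobordant to its zeroth perverse cohomology. By the decomposition theorem \cite{BBD,Sa}, that perverse sheaf is the orthogonal sum of $IC_Z(\mathcal L)$ and sheaves of the same kind with smaller supports. This proves the claim.

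Finally, suppose that $X$ has rational singularities, and let $\rho:\tilde X\to X$ be a desingularization. By normality and the exponential sequence, $R^1\rho_*\Z$ injects into $R^1\rho_*\mathcal O=0$. As $\I$ is a summand of $R\rho_*\Q$, we get $\mH^1(\I)=0$.
\end{proof}

\subsection{Existence of algebra structures}

\begin{proposition}\label{P: automatic}
Let $X$ be a compact oriented Witt space of dimension $n\geq6$. If $\mH^0(\I)=\Q$ and $\mH^i(\I)=0$ for $0<i\leq n/3$, then $\I$ is a sheaf of algebras.
\end{proposition}
\begin{proof}
Let $r$ be the least integer greater than $n/3$. We extend the algebra $\Q$ from $X-\Sigma$ over one skeleton of $\Sigma$ at a time, using \eqref{E: glue}. Along a simplex of codimension $m$, the target of the gluing map is an algebra $C$ with cohomology $IH^*(L)$. By Deligne's construction of $\I$, it suffices to find a map of algebras $\Lambda\to C$ that is an isomorphism on $H^i$ for $i<m/2$, where $H^i(\Lambda)=0$ for $i\geq m/2$.

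If $r\geq m/2$, take $\Lambda=\Q$. Otherwise, duality on $L$ gives $H^i(C)=0$ for all $i>m-1-r$ other than $i=m-1$. Let $\Lambda$ be the minimal model of a wedge of spheres, with one sphere for each element of a basis of $\bigoplus_{0<i<m/2}H^i(C)$. The dimensions $a$ of these spheres satisfy $r\leq a\leq(m-2)/2$.

The generators of $\Lambda$ are dual to iterated Whitehead products \cite[Section 24]{FHT}. A generator dual to a product of length $k\geq2$ has differential of degree $a_1+\dots+a_k-k+2$. For $k=2$ this degree lies between $2r$ and $m-2$, and $2r>m-1-r$. For $k\geq3$ it is at least $3r-1>m-1$. In both cases $C$ has no cohomology in that degree. So we may send the generators of length one to cocycles representing the chosen basis, and there is no obstruction to extending over the remaining generators.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C: lci}]
We may assume that the singular locus is nonempty, of dimension $s$. On a local complete intersection $\Q[e]$ is perverse \cite[Theorem 5.1.20]{Di}. It surjects onto $\I[e]$, and the kernel is a perverse sheaf supported on the singular locus. The stalks of this kernel lie in degrees at least $-s$. So the cone of $\Q\to\I$ lies in degrees at least $e-s-1>2e/3$. Apply Proposition \ref{P: automatic} and Theorem \ref{T: variety}.
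\end{proof}

\subsection{Examples and open questions}\label{S: examples}

\begin{example}[Condition (1) can fail]
Let $X$ be the projective cone over the Segre embedding of $(\mathbb{C}P^1)^3$. It is toric, so it has rational singularities. The link $L$ of the vertex has the model
$$\Q[x,y,z]/(x^2,y^2,z^2)\otimes\Lambda(t),\qquad dt=x+y+z.$$
This link is known not to be formal \cite{BFMT}. Indeed, $2xy=d(t(x+y-z))$ and $H^3(L)=0$, so the Massey product $\langle x,x,y\rangle$ is the single class $\pm\frac12[t(xy-xz)]$. It is nonzero because every element of degree $4$ is closed.

If $\I$ were an algebra, its stalk at the vertex would map to $C^*(L)$, isomorphically on $H^2$, and would have $H^4=H^5=0$. The Massey product would then vanish. So $X$ has no small resolution, even in our topological sense.
\end{example}

\begin{example}[Condition (2) can fail]
Let $L$ be a linear $S^3$-bundle over $S^4$ with Euler class zero and $p_1\neq0$, and let $X$ be its suspension. A generator of $H^3(L)$ gives a gluing map $\Lambda(x_3)\to C^*(L)$, so $\I$ is an algebra. In a small resolution the preimage of an open cone would have $H^4=0$. This would force $c_4(L)=0$, which is false.
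\end{example}

\begin{example}[The hypothesis on $\mH^1$ is needed]
Let $L$ be obtained by zero-framed surgery on the trefoil, and let $X$ be its suspension. A gluing map $\Lambda(x_1)\to C^*(L)$ makes $\I$ an algebra. The only characteristic classes to be lifted lie in $H_0(X)$, and all such classes lift.

A small resolution would give a compact $4$-dimensional $\Q$-manifold $W$ with $\bd W=L$, with the homology of a circle, and with $H^1(W)\cong H^1(L)$. Choose a map $W\to S^1$ that restricts on $L$ to $e\neq 0$ times a generator. Twist the coefficients by a transcendental complex number $\zeta$ of modulus one. The twisted $H_2(W)$ vanishes by semicontinuity. So the twisted and untwisted signatures of $W$ are both zero.

The twisting is trivial on the links of the singular points of $W$. The difference of the two signatures is therefore the Levine--Tristram signature of the trefoil at $\zeta^e$, up to sign (see \cite{CG}). That signature is nonzero when $\zeta^e$ is near $-1$. So no small resolution exists.
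\end{example}

We leave three questions open. The first is to find all the obstructions when $\mH^1(\I)\neq0$. By the last example they include invariants of knot concordance. The second is to determine the torsion obstructions to choosing $M$ to be a manifold. The third is whether the ring structures of \cite{BP} are induced by sheaves of algebras, which is what our construction requires as input.

\end{document}
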